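\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\Nm}{\mathcal N}
\newcommand{\w}{\mathbf w}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Completeness of functional relations]{Completeness of functional relations for Witten multiple zeta-functions associated with semisimple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M32; Secondary 11M41, 17B22}

\begin{abstract}
Komori, Matsumoto and Tsumura found functional relations between the zeta-function of $G_2$-type and the Riemann zeta-function. We determine all relations of this kind, for all root systems. Every polynomial relation among zeta-functions of root systems and Dirichlet $L$-functions, with integral affine-linear arguments of non-negative slope, follows from three elementary rules after an explicit removal of infinite inner sums. As an application, the Witten zeta-functions of the simple Lie algebras are algebraically independent. For $G_2$ with one variable argument, we exhibit fourteen families of linear conditions which are necessary and sufficient for a reduction to $L$-functions.
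\end{abstract}

\maketitle

\section{Introduction}

We write $\N$ for the positive integers, $\N_0$ for the non-negative integers, and $\one_A$ for the indicator function of a set or condition $A$.

Take a complex semisimple Lie algebra $\mathfrak g$ of rank $r$, with positive roots $\Delta_+$ and fundamental weights $\lambda_1,\dots,\lambda_r$. The zeta-function of its root system is
\begin{equation}\label{zeta}
\zeta_r(\mathbf s;\mathfrak g)=\sum_{m_1,\dots,m_r\ge1}\ \prod_{\alpha\in\Delta_+}\langle\alpha^\vee,m_1\lambda_1+\dots+m_r\lambda_r\rangle^{-s_\alpha}.
\end{equation}
When all $s_\alpha=s$, this is the Witten zeta-function $\zeta_W(s;\mathfrak g)$ up to a factor $a^s$. For $G_2$ the six linear forms are
\begin{equation}\label{forms}
(\ell_1,\dots,\ell_6)=(m,\ n,\ m+n,\ m+2n,\ m+3n,\ 2m+3n).
\end{equation}

Komori, Matsumoto and Tsumura \cite[Theorem 5.1]{KMT4} proved that, for $p,q,r,u,v\in\N$, the sum of $\zeta_2(2p,s,2q,2r,2u,2v;G_2)$ and five of its Weyl group transforms is a linear combination of the functions $\zeta(s+k)$ and $2^{-s}\zeta(s+k)$. They later admitted odd arguments \cite{KMT5}, and constructed such Weyl-symmetric relations for every root system and every parabolic subsystem \cite{KMTP}. These results produce relations, but do not tell what other relations exist. For Euler--Zagier functions there is a non-existence theorem of Ikeda and Matsuoka \cite{IM}. We know of no complete description for root systems.

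Our aim is to give one. We allow any finite collection of root systems, products as well as sums, and any arguments
\begin{equation}\label{args}
s_\alpha=k_\alpha+b_{\alpha1}z_1+\dots+b_{\alpha d}z_d\qquad(k_\alpha\in\Z,\ b_{\alpha i}\in\N_0)
\end{equation}
for which \eqref{zeta} converges absolutely when all $\Re z_i$ are large. The arguments may differ from factor to factor, and one variable may occupy many places.

In Section \ref{s2} we state the main result, Theorem \ref{main}. It says that all relations come from linearity in the summand, linear changes of variables, and the summation of powers. In Section \ref{s3} we reduce the Dirichlet coefficients to nested sums, and in Section \ref{s4} we show that a non-trivial combination of such sums rarely vanishes. In Section \ref{s5} we combine this with the Green--Tao--Ziegler theorem to finish the proof, and obtain the algebraic independence of Witten zeta-functions. In Section \ref{s6} we return to $G_2$. We evaluate arbitrary linear combinations instead of the symmetric one, decide exactly when they reduce to $L$-functions, and prove a converse of \cite[Theorem 5.1]{KMT4}.

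Two limits should be noted. We do not treat non-integral $k_\alpha$, slopes other than those in \eqref{args}, or gamma factors as coefficients. Also, constants are regarded simply as complex numbers, so nothing is asserted about the numerical relations among multiple zeta values.

\section{Conical series and their transformations}\label{s2}

Vector spaces are finite-dimensional over $\Q$, linear forms are rational, lattices have full rank, and $\|\cdot\|$ is a maximum norm. We put $0^{-1}=0$. Let $\mathcal P(V)$ be the $\C$-span of the indicator functions of cosets of lattices in $V$. Let $\mathcal R(V)$ be the $\C$-algebra of functions generated by $\ell$, $\ell^{-1}$ and $\one_{\ell>0}$ for all linear forms $\ell$. Let $\E(V)$ be the span of $\mathcal P(V)\mathcal R(V)$. This class is stable under products, restriction to subspaces and extension by zero. For each $f\in\E(V)$ there are a finite hyperplane arrangement and a lattice such that $f$ is a rational function on the intersection of any chamber with any coset.

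A \emph{conical series} is a symbol $[V,f,\mathbf B]$, where $f\in\E(V)$ and $\mathbf B=(B_1,\dots,B_d)$. Each polynomial $B_i$ is a positive rational number times a product of linear forms which are positive on the support of $f$. Its \emph{value}
\[
\sum_{v\in V}f(v)B_1(v)^{-z_1}\cdots B_d(v)^{-z_d}
\]
is required to converge absolutely for large $\Re z_i$. Its \emph{degree} is $(\deg B_i)_i$. The functions \eqref{zeta} with arguments \eqref{args}, Dirichlet $L$-functions with such arguments, the functions $a^{-z_i}$ $(a\in\Q_{>0})$, and all their products are values of conical series. Hence a polynomial relation among these functions is a linear relation among conical series.

We call the series \emph{proper} if, on the support of $f$, $\|v\|$ is at most a constant times the largest linear factor of the $B_i$. (If there is no such factor, this means $v=0$.) Then each Dirichlet coefficient is a finite sum. The following rules for proper series preserve value and degree.
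\begin{enumerate}
\item[(R1)] $[V,f,\mathbf B]$ is linear in $f$.
\item[(R2)] If $V\subset V'$ by an injective linear map and $f$ is extended by zero, then $[V,f,\mathbf B|_V]=[V',f,\mathbf B]$.
\item[(R3)] For $\phi\in\mathcal P(\Q)$, $k\in\N_0$ and a linear form $\ell$ on $V$,
\[
\big[V\oplus\Q,\ f(v)\phi(y)y^k\one_{0<y<\ell(v)},\ \mathbf B(v)\big]=\Big[V,\ f(v)\sum_{0<y<\ell(v)}\phi(y)y^k,\ \mathbf B\Big].
\]
\end{enumerate}
The last summand lies in $\E(V)$ by Bernoulli's formula for power sums. Rule (R1) contains partial fractions and the subdivision of cones (compare \cite{GPZ}), and (R2) contains linear changes of variables.

\begin{theorem}\label{main}
{\rm(i)} The value of any conical series is the value of a finite linear combination of proper series of the same degree. This combination is obtained by truncating the sum at $\|v\|<T$, applying {\rm(R1)--(R3)}, and taking the constant term as $T\to\infty$.

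{\rm(ii)} A finite linear combination of proper series has value $0$ if and only if it can be transformed into $0$ by {\rm(R1)--(R3)}.

In particular, in any linear relation among conical series, the terms of each degree cancel separately.
\end{theorem}

One may view (ii) as a discrete counterpart of Ayoub's relative version of the Kontsevich--Zagier conjecture \cite{Ay}, which we do not use.

\section{Reduction to nested sums}\label{s3}

A \emph{family} over a space $X$ is a triple $(V,f,\pi)$, with $f\in\E(V)$ and $\pi:V\to X$ linear, such that $\|v\|\ll\|\pi v\|$ on the support of $f$. Its value is the function $x\mapsto\sum_{\pi v=x}f(v)$. Rules (R1)--(R3) make sense with $\pi$ in place of $\mathbf B$, and we write $\equiv$ for the resulting equivalence of linear combinations of families. A displayed sum or product of sums denotes the family whose space consists of all the variables in it. Multiplying by a fixed such expression, or performing a further outer summation, takes each instance of a rule to an instance of the same rule.

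Fix a basis of $\mathcal P(\Q)$. On a space $X=X'\oplus\Q$ with points $x=(x',t)$, a \emph{letter} is an expression $a(y)=\phi(y)(y-\theta(x'))^{-k}$, where $\phi$ belongs to the basis, $\theta$ is a linear form and $k\in\N$. For a word $w=a_1\cdots a_n$ put
\[
H_w(x',t)=\sum_{0<y_1<\dots<y_n<t}a_1(y_1)\cdots a_n(y_n),\qquad H_\emptyset=1.
\]
On $\Q^e$ put $H_\w(x)=\prod_{i=1}^eH_{w_i}(x_1,\dots,x_i)$, where $\w=(w_1,\dots,w_e)$ and $w_i$ is a word on $\Q^{i-1}\oplus\Q$.

Reductions to nested sums are due to Terasoma \cite{Te} without parameters, and to Anzai and Sumino \cite{AS} with one parameter. Step 2 below is a geometric form of the method of differences in \cite{AS}. We need any number of parameters, and we must use only the three rules.

\begin{prop}\label{normal}
Every family $F$ over $\Q^e$ which is supported over $\Q_{>0}^e$ satisfies $F\equiv\sum_\w E_\w H_\w$, a finite sum with $E_\w\in\E(\Q^e)$ supported on $\Q_{>0}^e$.
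\end{prop}

\begin{proof}
For $e=0$ use (R2). On $X=X'\oplus\Q$, let $\mathcal M$ consist of everything equivalent to a finite sum of terms $E(x)G(x')H_w(x)$, with $E\in\E(X)$ and $G$ a family over $X'$. By induction on $e$, it suffices to show that every family supported over $t>0$ lies in $\mathcal M$.

\emph{Step 1. If $F\in\mathcal M$ and $E\in\E(X)$, then $E(x)\sum_{0<y<t}F(x',y)\in\mathcal M$.}

We may take $F=E_1GH_w$, and we use induction on the length of $w$. Split $X'$ by the signs of finitely many forms and take partial fractions in $y$. Then $E_1(x',y)$ becomes a sum of terms $E'(x')\phi(y)\rho\chi$, where $\rho$ is $(y-\theta)^{-k}$ or $y^k$, and $\chi$ is $1$, $\one_{y=\theta'}$ or $\one_{y>\theta'}$. The factor $\one_{y=\theta'}$ yields $\one_{t>\theta'}$ times a family over $X'$. The identity
\[
\one_{0<y<t}\one_{y>\theta'}=\one_{t>\theta'}\big(\one_{0<y<t}-\one_{0<y\le\theta'}\big)
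\]
reduces the third case to $\chi=1$, again up to such a term.

Let $\chi=1$. If $\rho=(y-\theta)^{-k}$, the summation appends a letter to $w$. If $\rho=y^k$ and $w=\emptyset$, apply (R3). If $\rho=y^k$ and $w=w'a$, put $Q(t)=\sum_{0<y<t}\phi(y)y^k$. The rules transform $\sum_{0<y<t}\phi(y)y^kH_w(x',y)$ into
\[
Q(t)H_w(x',t)-\sum_{0<y<t}\big(Q(y)+\phi(y)y^k\big)a(y)H_{w'}(x',y),
\]
and the induction hypothesis applies.

\emph{Step 2.} We treat $(V,f,\pi)$ by induction on $\dim V+\dim X$. If the image of $\pi$ lies in a hyperplane $t=\theta(x')$, the family has the form $E(x)G(x')$. If it lies in $X_0'\oplus\Q$ with $X_0'\ne X'$, use the induction hypothesis and extend by zero. So let $\pi$ be surjective.

By (R1), (R2) and induction, we may neglect families supported on finitely many hyperplanes of $V$. Thus we may assume $f=\phi R\one_C$. Here $\phi\in\mathcal P(V)$, $R$ is rational with linear denominators, and $C$ is an open convex polyhedral cone on which $t>0$ and $\|v\|\ll\|\pi v\|$. Take partial fractions successively in the $n$ fibre coordinates. This writes $R$ as a sum of terms $R_0(x)u_1^{k_1}\cdots u_n^{k_n}$, where $k_i\in\Z$ and $(x,u)$ is a linear coordinate system depending on the term. Decomposing $\phi$ in the same coordinates, we are reduced to
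\[
f=E(x)g(u)\one_C(x,u),\qquad E\in\E(X),\quad g\in\E(\Q^n).
\]

Let $D$ run over the relatively open facets of $C$ which are not parallel to the $t$-axis, with equations $t=\tau_D(x',u)$. Follow a line parallel to this axis, starting from $t<0$. Outside finitely many hyperplanes we get
\[
\one_C(x',t,u)=\sum_D\pm\one_D(x',\tau_D,u)\,\one_{\tau_D<t},
\]
where the sign records whether the line enters or leaves $C$. A facet with $\tau_D=0$ contributes $\pm E(x)\one_{t>0}G(x')$. On any other facet $\tau_D>0$, and the contribution is $\pm E(x)\sum_{0<y<t}F_D(x',y)$. Here $F_D$ is the family on the span of $D$ with summand $\one_\Lambda(x')g(u)\one_D$, for a sufficiently fine lattice $\Lambda$. By induction $F_D\in\mathcal M$, and Step 1 finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(i)}]
Let $\pi:V\to\Q^e$ list the linear factors of the $B_i$, with multiplicity. We must express the absolutely convergent sum $F(x)=\sum_{\pi v=x}f(v)$ by families over $\Q^e$. Its truncation at $\|v\|<T$, $T\in\N$, is a family in $(T,x)$. By Proposition \ref{normal}, with $T$ as the first coordinate, the truncation equals
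\begin{equation}\label{trunc}
\sum H_{w_0}(T)\cdot E(T,x)\prod_{i=1}^eH_{w_i}(T,x_1,\dots,x_i).
\end{equation}
Let $T\to\infty$ through the multiples of a sufficiently divisible integer.

Every $h\in\E(\Q\oplus Y)$ has an expansion $h(T,y)=\sum_{j\ge-j_0}h_j(y)T^{-j}$ with $h_j\in\E(Y)$, convergent for fixed $y$ and large $T$. This is seen on the generators of $\E$. For $i\ge1$ and fixed $x$, the range of summation in $H_{w_i}$ is finite and independent of $T$. So the second factor in \eqref{trunc} is $\sum_{j\ge-j_0}F_j(x)T^{-j}$, with families $F_j$. By the Euler--Maclaurin formula on each residue class and induction on the length, $H_{w_0}(T)$ has an asymptotic expansion in the functions $T^{-j}(\log T)^l$, with $j\ge0$ and $l$ bounded. Since \eqref{trunc} tends to $F(x)$, the constant term of its expansion is $F(x)$. This term is a finite linear combination of the $F_j(x)$, with coefficients independent of $x$.
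\end{proof}

\section{Preliminary lemmas}\label{s4}

The first lemma is a variant of the independence of cyclotomic harmonic sums \cite{AbS}. The proof combines the minimal-relation argument of \cite{DDMS} with discrete residues \cite{CS}.

\begin{lemma}\label{alg}
Let $K\supset\C$ be a field. Take finitely many linearly independent $M$-periodic functions $\phi:\Z\to\C$, and finitely many $\vartheta\in K\setminus\Z$, pairwise incongruent modulo $\Z$. Form a finite alphabet of letters $a(t)=\phi(t)(t-\vartheta)^{-k}$, $k\in\N$. Suppose that $h_w:\N_0\to K$ satisfy $h_\emptyset=1$ and $h_{wa}(t+1)-h_{wa}(t)=a(t)h_w(t)$. Then the $h_w$ are linearly independent over the ring $\mathcal A$ of germs at $+\infty$ of sequences which are rational on each class modulo $M$.
\end{lemma}

\begin{proof}
The shift $\sigma$ permutes the factors of $\mathcal A\cong K(t)^M$ cyclically. So $\mathcal A$ has no proper non-zero $\sigma$-stable ideal, and its invariants are $K$. Shifting a relation $\sum c_vh_v=0$ gives a relation with coefficients $\sigma c_v+\sum_aa\,\sigma c_{va}$.

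Order the words compatibly with length. Let $u$ be the least word which is the largest word of a non-trivial relation. The coefficients $c_u$ of the relations among words $\le u$ form a non-zero stable ideal. Hence there is such a relation with $c_u=1$, and $u\neq\emptyset$. By minimality, it equals its shift:
\[
c_v-\sigma c_v=\sum_aa\,\sigma c_{va}\quad\text{for all }v.
\]
Thus $c_v\in K$ when $v$ has the same length as $u$. Writing $u=va_0$, we obtain a non-trivial $K$-linear combination of letters in $(1-\sigma)\mathcal A$.

For $c\in\mathcal A$ with components $c^{(n)}$, $n\in\Z/M\Z$, consider the sum over $l\in\Z$ of the coefficient of $(t-\vartheta-l)^{-k}$ in the partial fraction expansion of $c^{(n+l)}$. This functional is $\sigma$-invariant. It takes the value $\phi(n)$ on $\phi(t)(t-\vartheta)^{-k}$, and vanishes on letters with a different pair $(\vartheta,k)$. This contradicts the independence of the $\phi$.
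\end{proof}

A \emph{box} is a product of compact intervals of positive length.

\begin{lemma}\label{zeros}
Let $e\ge1$ and $\Phi=\sum_\w c_\w H_\w$, where the rational functions $c_\w\in\C(x_1,\dots,x_e)$ are not all zero. Every non-empty open cone in $\R_{>0}^e$ contains a box $\mathcal B$ such that, for any lattice $\Lambda$, the function $\Phi$ is defined and non-zero at all but $O(P^{e-1/3})$ points of $P\mathcal B\cap\Lambda$, as $P\to\infty$.
\end{lemma}

\begin{proof}
Clear denominators. After rescaling, we may assume that $\Lambda=\Z^e$ and that all the $\phi$ are supported on $\Z$ with period $M$. Choose $\mathcal B$ so that none of the forms $x_i-\theta$ and $\theta-\theta'$ vanishes on it, where $\theta\ne\theta'$ come from the words $w_i$. We prove the following assertion.

\emph{Fix $D$, let $P$ be large, and fix an integral point $x'$ in the projection of $P\mathcal B$. If the polynomials $c_w(t)$ have degree at most $D$ and are not all zero, then $\Psi(t)=\sum_wc_w(t)H_w(x',t)$ has at most $P^{2/3}$ integral zeros with $(x',t)\in P\mathcal B$.}

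Here $w$ runs over the words $w_e$ in $\Phi$. The lemma follows by induction on $e$. Indeed, the coefficient of some $t^jH_w$ in $\Phi$ is a non-trivial expression of the same kind in $x'$. It vanishes for $O(P^{e-4/3})$ points $x'$, and never if $e=1$.

Suppose that the assertion fails along a sequence $P=P_\nu\to\infty$. Some interval of length $P^{1/2}$ then contains $\gg P^{1/6}$ zeros in one class modulo $M$. Let $t_\nu$ be one of them. Normalize $\Psi$ so that the coefficients of the polynomials $t\mapsto c_w(t_\nu+t)$ have modulus at most $1$ and one of them is $1$. Passing to a subsequence, we fix the position of this coefficient and the class of $t_\nu$.

Let $\nabla$ be the forward difference with step $M$. The letters are bounded, so $H_w\ll P^{|w|}$. Moreover $\nabla H_w=\sum H_{w'}\rho_{w'}$, where $w'$ runs over the proper prefixes of $w$. On a residue class, $\rho_{w'}$ is a fixed linear combination of products of factors $(t+j-\theta(x'))^{-k}$ with $0\le j<M$. Near our interval $|t-\theta(x')|\gg P$, so $\nabla^n\rho_{w'}\ll_nP^{-n}$. Leibniz's rule and induction on $|w|$ give $\nabla^nH_w\ll_nP^{|w|-n}$. Therefore $\nabla^n\Psi\ll_nP^{A-n}$, with $A$ independent of $n$.

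Now apply Newton's interpolation formula at $n$ of the zeros. A divided difference at points of a progression is a convex combination of divided differences of the same order at consecutive points. Hence, for fixed $t\in M\N_0$ and every $n$,
\begin{equation}\label{flat}
\Psi(t_\nu+t)\ll_{n,t}P_\nu^{A-n/2}.
\end{equation}
Take the ring of complex sequences bounded by a power of $P_\nu$. Let $K$ be its quotient by a maximal ideal containing all sequences which are $O(P_\nu^{-n})$ for every $n$. The classes $\vartheta$ of $\theta(x')-t_\nu$ are not integers and are pairwise incongruent modulo $\Z$, because a sequence of size $\gg P_\nu$ is a unit. The classes $h_w(t)$ of $H_w(x',t_\nu+t)$ satisfy the hypotheses of Lemma \ref{alg}. By \eqref{flat} they satisfy a linear relation whose coefficients are $\one_{M\Z}(t)$ times polynomials, not all zero. This is a contradiction.
\end{proof}

\begin{lemma}\label{formal}
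If a linear combination $F$ of families supported over $\Q_{>0}^e$ has value $0$, then $F\equiv0$.
\end{lemma}

\begin{proof}
Write $F\equiv\sum E_\w H_\w$. For $e=0$ we are done. For $e\geq1$, Lemma \ref{zeros} shows that the rational functions which represent the $E_\w$ on a chamber and a coset are all zero. So the $E_\w$ are supported on finitely many hyperplanes $X_j$, and $F\equiv\sum_j\chi_jF$, where $\chi_j$ is the indicator function of $X_j\setminus\bigcup_{i<j}X_i$. By (R2), $\chi_jF$ is a combination of families over $X_j$, with value $0$. Some $e-1$ of the $x_i$ are coordinates on $X_j$, so induction applies.
\end{proof}

The next statement is a case of the Main Theorem of \cite{GT}, made unconditional by \cite{GTM,GTZ}.

\begin{lemma}[Green--Tao--Ziegler]\label{primes}
Let $\psi_1,\dots,\psi_k$ be pairwise non-proportional linear forms on $\Q^e$, positive on a box $\mathcal B$ and integral on a coset $L$ of a lattice. Suppose that for each prime $p$ there is a point of $L$ at which $p\nmid\psi_1\cdots\psi_k$. Then, for large $P$, all $\psi_j$ are prime at $\gg P^e(\log P)^{-k}$ points of $P\mathcal B\cap L$.
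\end{lemma}

From now on, an $e$-dimensional subspace $U\subset\Q^J$ is identified with $\Q^e$ by means of $e$ of the coordinates. Vectors in $\Q^J$ are multiplied entrywise. A sequence $y^{(\nu)}$ in $U$ is \emph{generic} if $|Q(y^{(\nu)})|\to\infty$ for every non-constant rational polynomial $Q$ on $U$.

\begin{lemma}\label{generic}
Let $U\ne0$ meet $\Q_{>0}^J$.

{\rm(a)} Suppose that each of the sets $A_1,A_2,\ldots\subset\Z^e$ has at least $P^{e-1/2}$ points in $P\mathcal B$ for large $P$. Then there is a generic sequence with $y^{(\nu)}\in A_\nu$.

{\rm(b)} Let $M$ be sufficiently divisible and $a\in\Z^e$. There is $\xi\in\Q_{>0}^J$, composed of primes dividing $M$, with the following property. For each $\nu$, the class $a+M\Z^e$ contains a coset $L_\nu$ of a lattice on which all $|J|$ entries of $y/\xi$ are integers without prime factors $\le\nu$.
\end{lemma}

\begin{proof}
(a) Enumerate the polynomials as $Q_1,Q_2,\dots$. Only $O_\nu(P^{e-1})$ integral points of $P\mathcal B$ satisfy $|Q_i|\le\nu$ for some $i\le\nu$, and we avoid them.

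(b) Let $M$ contain all primes $\le|J|$ and all primes occurring in the non-zero coefficients of the forms $y_j|_U$. Move $a$ in its class so that all $y_j(a)\ne0$. Let $\xi_j$ be the part of $|y_j(a)|$ composed of primes dividing $M$. On $a+M^n\Z^e$, with $n$ large, $y_j/\xi_j$ is an integer prime to $M$. For $p\nmid M$, the $|J|<p$ hyperplanes $y_j=0$ do not cover $\mathbb F_p^e$. The Chinese remainder theorem now gives $L_\nu$.
\end{proof}

\section{Functional relations for $\zeta_r(\mathbf s;\mathfrak g)$}\label{s5}

Lemma \ref{formal} would suffice if every linear factor carried its own variable. It remains to separate factors which share a variable. We do this by examining the coefficient at a fixed number times large primes. Shapiro and Sparer \cite{SS} used coefficients of this kind to study the algebraic independence of Dirichlet series.

Index the linear factors of $B_i$ by a set $J_i$, chosen once for each degree, and call $i$ the \emph{colour} of its elements. Put $J=\bigsqcup J_i$. Let $c_i=B_i$ if $J_i=\emptyset$. Otherwise let $c_i=1$, and absorb the constant into one linear factor. We call $(J,c)$ the \emph{type}. Define
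\[
\Nm:\Q_{>0}^J\to\Q_{>0}^d,\qquad\Nm(x)=\Big(\prod_{j\in J_i}x_j\Big)_i.
\]
Let $\mathcal F_J$ be the span of the values of families supported over $\Q_{>0}^J$. In a combination of proper series, the terms of type $(J,c)$ define a function $F_{J,c}\in\mathcal F_J$. By the uniqueness of Dirichlet coefficients, the combination has value $0$ precisely when
\begin{equation}\label{coef}
\sum_{(J,c)}\ \sum_{c\Nm(x)=N}F_{J,c}(x)=0\qquad(N\in\Q_{>0}^d).
\end{equation}

A sequence $q^{(\nu)}\in\N^J$ is \emph{admissible}, with \emph{span} $U$, if it lies in the subspace $U$ and satisfies two conditions:
\begin{itemize}
\item $|\ell(q^{(\nu)})|\to\infty$ for every non-zero linear form $\ell$ on $U$;
\item each prime divides an entry of $q^{(\nu)}$ for only finitely many $\nu$.
\end{itemize}
For $F\in\mathcal F_J$ supported on $(M^{-1}\N)^J$, define the finite sum
\[
O_NF(q)=\sum_{\xi\in(M^{-1}\N)^J,\ \Nm(\xi)=N}F(\xi q).
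\]
Along an admissible sequence, this is eventually the sum over all $\xi\in\Q_{>0}^J$ with $\Nm(\xi)=N$ in which no prime factor of $q^{(\nu)}$ occurs. So it is eventually independent of $M$, and for fixed $\gamma\in\Q_{>0}^J$ we eventually have
\begin{equation}\label{inv}
O_N(F\circ\gamma)(q^{(\nu)})=O_{N\Nm(\gamma)}F(q^{(\nu)}).
\end{equation}
We call $F$ \emph{null} if, for every $N$ and every admissible sequence, $O_NF(q^{(\nu)})=0$ for all large $\nu$. Put $F^{\rm sym}=\sum_\sigma F\circ\sigma$, summed over the colour-preserving permutations of $J$.

\begin{lemma}\label{top}
Assume \eqref{coef}. If $|J|$ is maximal among the types which occur, then $F_{J,c}^{\rm sym}$ is null.
\end{lemma}

\begin{proof}
Fix $N$ and a common $M$ for all types. For a coloured set $I$ and $q\in\N^I$ put
\[
\Theta_I(q)=\sum_{(J,c)}\ \sum_{\substack{\xi\in(M^{-1}\N)^J\\c\Nm(\xi)=N}}\ \sum_{\iota:I\hookrightarrow J}F_{J,c}(\xi\cdot\iota_*q).
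\]
Here $\iota$ preserves colours, and $\iota_*q$ has entry $q_i$ at $\iota(i)$ and entry $1$ elsewhere. We show by induction on $|I|$ that $\Theta_I$ eventually vanishes along every admissible sequence. Taking $I$ to be the maximal $J$ then gives the lemma, since only types with this $J$ contribute, and $N$ determines $c$. For $I=\emptyset$ the assertion is \eqref{coef}.

Let $I\neq\emptyset$, and suppose that $\Theta_I(q^{(\nu)})\ne0$ along an admissible sequence with span $U$. Replace the entries $1$ just inserted by a new variable $t$. We obtain a combination of families over $U\oplus\Q$, restricted to positive integral points. Apply Proposition \ref{normal} with $t$ as the last coordinate, and put $t=1$. The last nested sums then have a fixed finite range. Hence on $U\cap\N^I$ we have $\Theta_I=\sum c_\w H_\w$, where the $c_\w$ are built from periodic functions and from powers and signs of affine-linear forms. Outside a bounded neighbourhood of finitely many linear hyperplanes, the $c_\w$ are therefore rational on each chamber and each coset of a suitable lattice. Passing to a subsequence, we may assume that the $q^{(\nu)}$ lie outside this neighbourhood, in one chamber $C\subset\R_{>0}^I$ and one coset $L\subset U\cap\Z^I$. The corresponding rational functions are not all zero.

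By the second condition of admissibility, two coordinates which are proportional on $U$ are equal on $U$. By the same condition, the distinct coordinate forms satisfy the local hypothesis of Lemma \ref{primes} on $L$. Lemmas \ref{zeros}, \ref{primes} and \ref{generic} (a) now give a generic sequence $p=p^{(\nu)}$ in $C\cap L$, with prime entries, such that $\Theta_I(p)\ne0$.

Use \eqref{coef} at $N\Nm(p)$. For large $\nu$, each $x$ which occurs factors uniquely as $\xi y$, where $\xi\in(M^{-1}\N)^J$, $c\Nm(\xi)=N$, $y\in\N^J$ and $\Nm(y)=\Nm(p)$. Group the terms by the coloured multiset $q'\in\N^{I'}$ of the entries $y_j>1$. This gives
\[
\sum_{q'}\frac{\Theta_{I'}(q')}{|\operatorname{Aut}q'|}=0.
\]
One term has $q'=p$. In every other term $|I'|<|I|$, and $q'=\mu(p)$ for one of finitely many maps $\mu$ whose entries are non-constant monomials. If $\ell$ is a non-zero linear form on the linear span of $\mu(U)$, then $\ell\circ\mu$ is a non-zero polynomial without constant term. Since $p^{(\nu)}$ is generic, $\mu(p^{(\nu)})$ is admissible. By induction all these other terms eventually vanish. Thus $\Theta_I(p)=0$, a contradiction.
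\end{proof}

\begin{lemma}\label{cob}
Every null $F\in\mathcal F_J$ is a finite sum of functions $G-G\circ\gamma$, with $G\in\mathcal F_J$ and $\gamma\in\ker\Nm$.
\end{lemma}

\begin{proof}
The case $J=\emptyset$ is trivial. We work modulo such sums, which are null by \eqref{inv}. Cover the support of $F$ by finitely many subspaces meeting $\Q_{>0}^J$. We use induction on their largest dimension $e$, and then on the number having dimension $e$. Cutting $F$ into pieces and moving them, we may assume that no two of the latter are related by $\ker\Nm$. Let $U=\Q^e$ be one of them. We will remove it at the cost of adding smaller subspaces.

The diagonal matrices preserving $U$ form an algebra, so they are the matrices constant on the blocks of a partition of $J$. Accordingly $U=\bigoplus_b\Q^{e_b}$ with $e_b\geq1$, and the stabilizer $\Gamma$ of $U$ in $\Q_{>0}^J$ multiplies the blocks by independent scalars.

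Call a locally constant function on $\Z_p^{e_b}$ \emph{balanced} if it is constant on $p\Z_p^{e_b}$ and this constant is its mean on the complement. The dilates of balanced functions span all compactly supported locally constant functions on $\Q_p^{e_b}$. Indeed, the constant $1$ is balanced, and a function on $\Z_p^{e_b}\setminus p\Z_p^{e_b}$ differs from a balanced one by a multiple of $\one_{p\Z_p^{e_b}}$. Let $\mathcal S\subset\mathcal P(U)$ be spanned by the products, over $b$ and $p$, of balanced functions, almost all equal to $1$. These are supported on $\Z^e$, and their $\Gamma$-translates span $\mathcal P(U)$. A balanced function is determined by its values off $p\Z_p^{e_b}$. Taking tensor products, we get:
\begin{itemize}
\item[$(*)$] If $0\ne\psi\in\mathcal S$ and $M$ is sufficiently divisible, then $\psi$ is a non-zero constant on a class $a+M\Z^e$, where no block of $a$ is divisible by a prime factor of $M$.
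\end{itemize}

The span $\mathcal G$ of $\mathcal R(U)H_\w$, restricted to $\Q_{>0}^J$, is $\Gamma$-stable, as one sees by rescaling the summation variables. By Proposition \ref{normal} we may therefore assume that
\[
F(x)=F'(x)+\sum_iF_i(\gamma_i^{-1}x).
\]
Here the $F_i$ lie in the span of $\mathcal S\mathcal G$, the $\gamma_i\in\Gamma$ have distinct images under $\Nm$, and $F'$ is supported on the other subspaces. Any $F_i$ supported on finitely many proper subspaces of $U$ is moved into $F'$. We must show that no $F_i$ remains.

Otherwise, let $\gamma_1$ have the least product of entries among those which remain. By $(*)$, there are a chamber $C\subset\R_{>0}^J$ in $U$ and a class $a+M\Z^e$ as in $(*)$ on which $F_1=\sum c_\w H_\w$, with rational $c_\w$ not all zero. Lemmas \ref{zeros} and \ref{generic} give a generic sequence $y^{(\nu)}\in C\cap L_\nu$ with $F_1(y^{(\nu)})\ne0$. Then $q^{(\nu)}=y^{(\nu)}/\xi$ is admissible, and each prime eventually divides no block of $y^{(\nu)}$. For $N=\Nm(\gamma_1\xi)$ and large $\nu$,
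\[
O_NF(q^{(\nu)})=\sum_\gamma F(\gamma\gamma_1y^{(\nu)}),
\]
where $\gamma$ runs over a fixed finite subset of $\ker\Nm$ containing $1$.

By genericity, $\gamma\gamma_1y^{(\nu)}$ lies in a given subspace infinitely often only if $\gamma U$ does. So eventually $F'$ contributes nothing, and only $\gamma\in\Gamma$ matter. The term $F_i$ contributes only if $\gamma'=\gamma_i^{-1}\gamma\gamma_1$ maps $y^{(\nu)}$ into $\Z^e$. For large $\nu$ this forces $\gamma'$ to have integral entries. Their product is at most $1$, so $\gamma'=1$. Hence $\Nm(\gamma_i)=\Nm(\gamma_1)$, which gives $i=1$ and $\gamma=1$. We conclude that $O_NF(q^{(\nu)})=F_1(y^{(\nu)})\ne0$, although $F$ is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(ii)}]
Assume that the value is $0$, and take a type with $|J|$ maximal. By Lemmas \ref{top} and \ref{cob}, $F_{J,c}$ is a sum of functions $G-G\circ\gamma$, where $\gamma$ lies in $\ker\Nm$ or is a colour-preserving permutation. By Lemma \ref{formal}, this equality follows from the rules for families. Multiply every step by the indicator function of $\Q_{>0}^J$. Then it becomes a derivation for proper series, under $(V,f,\pi)\mapsto[V,f,c\Nm\circ\pi]$. The families $(V,f,\pi)$ and $(V,f,\gamma^{-1}\pi)$ give the same series. Hence the terms of type $(J,c)$ are transformed into $0$. Remove them and repeat. The converse is clear.
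\end{proof}

Larsen \cite{La} proved that the Witten zeta-function of a compact semisimple group determines its Lie algebra. In particular, distinct monomials in the functions below are distinct. We can now exclude all polynomial relations.

\begin{cor}
The functions $\zeta_W(s;\mathfrak g)$, where $\mathfrak g$ runs over the isomorphism classes of complex simple Lie algebras, are algebraically independent over the $\C$-algebra spanned by $a^{-s}$ $(a\in\Q_{>0})$.
\end{cor}

\begin{proof}
We use the normalization \eqref{zeta}. For $r\ge3$, the functions of types $C_r$ and $B_r$ are, up to factors $a^{-s}$, the sums of $\big(\prod x_i\prod_{i<j}(x_i^2-x_j^2)\big)^{-s}$ over $x_1>\dots>x_r>0$. The point $x$ runs over $\Z^r$ and over $\Z^r\cup(\frac12+\Z)^r$ respectively. So we may replace the second function by the part $Y_r$ of the first in which all $x_i$ are odd.

In a non-trivial relation, choose a monomial with the largest degree, then the largest total rank, and then the fewest factors $Y_r$. Its function $F\in\mathcal F_J$ is an indicator function on its weight space $U$, which is embedded in $\Q^J$ by the positive coroots. By Lemma \ref{generic}, there is a generic sequence $y^{(\nu)}=\xi q^{(\nu)}$ in the support of $F$, with $q^{(\nu)}$ admissible. We may require its components in the factors $C_r$ $(r\ge3)$ to have entries of both parities.

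Apply Lemma \ref{top} to $q^{(\nu)}$. A monomial contributes infinitely often only if some linear isomorphism from $U$ to its weight space preserves the root hyperplanes and the chamber, and carries $y^{(\nu)}$ into its range of summation. Such a map preserves the Coxeter matrix, whose entries count the hyperplanes through the intersections of two walls. Between components of type $B_r$ or $C_r$ $(r\ge3)$ it is a scalar. Indeed, it is positive and diagonal in the simple roots, and a power of it fixes every root hyperplane. But no multiple of a vector with entries of both parities has only odd entries. So the monomial has, for each $r$, at most as many factors $Y_r$ as ours. It is therefore our monomial.

Thus its coefficient $\sum\kappa_aa^{-s}$ satisfies $\sum_a\kappa_aO_{N/a}F^{\rm sym}(q^{(\nu)})=0$ eventually, for each $N$. Since $F\geq0$ and $F(y^{(\nu)})=1$, there is a least $N_0$ with $O_{N_0}F^{\rm sym}(q^{(\nu)})\ne0$ infinitely often. Taking $N=aN_0$, with the least $a$ for which $\kappa_a\ne0$, we reach a contradiction.
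\end{proof}

\section{Functional relations for $\zeta_2(\mathbf s;G_2)$}\label{s6}

We now make the classification explicit in the setting of \cite{KMT4}. Partial fractions were applied to these series earlier in \cite{Zh,KMT5}. Let $Z(s)$ be any finite linear combination of functions $\zeta_2(\mathbf k+s\mathbf e_j;G_2)$, each convergent for large $\Re s$. Here $\mathbf e_j$ is a unit vector, $k_j\in\Z$, and the other $k_i\in\N_0$ are not all zero. Both $j$ and $\mathbf k$ may vary from term to term.

Each form \eqref{forms} is conjugate under the Weyl group to $\ell_\epsilon$, with $\epsilon=1$ or $2$. On the half-plane $\ell_\epsilon=N>0$ we use a coordinate $x$ in which the five walls are $x=\theta_iN$:
\begin{align*}
\epsilon=1:&\quad(m,n)=(N,-x),&(\theta_1,\dots,\theta_5)&=(0,\tfrac13,\tfrac12,\tfrac23,1),\\
\epsilon=2:&\quad(m,n)=(-x,N),&(\theta_1,\dots,\theta_5)&=(0,1,\tfrac32,2,3).
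\end{align*}
Put $\theta_0=-\infty$ and $\theta_6=\infty$. Exactly two Weyl group elements carry $\ell_j$ to $\ell_\epsilon$, and they differ by the reflection $x\mapsto\theta_5N-x$. Transport each summand of $Z$ by both of them, and add up the results. We obtain functions $g_1,g_2$, invariant under this reflection and zero on the walls, such that
\[
Z(s)=\frac12\sum_{\epsilon=1}^2\sum_{N\ge1}N^{-s}\sum_{x\in\Z}g_\epsilon(x,N).
\]
On $\theta_jN<x<\theta_{j+1}N$ $(0\le j\le5)$, the function $g_\epsilon$ is a rational function
\[
R_j=\sum_{i=1}^5\sum_{k\ge1}\frac{r^j_{ik}}{(x-\theta_iN)^k},\qquad r^j_{ik}\in\C[N,N^{-1}].
\]
We suppress $\epsilon$ in $\theta_i$, $R_j$ and $r_{ik}^j$.

Modulo $\Z(1,1)$, the twenty pairs $(\theta_i,\theta_j)$ with $1\le i<j\le5$ fall into fourteen classes. They are represented by the set $\Pi$ consisting of the ten pairs for $\epsilon=1$ and $(0,\frac32)$, $(0,2)$, $(0,3)$, $(\frac12,2)$. For $(\theta,\theta')\in\Pi$ define
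\[
\Omega_k(\theta,\theta')=\sum_{\substack{\epsilon,\ i<j\\(\theta_i,\theta_j)\equiv(\theta,\theta')}}(r^{j-1}_{ik}-r^j_{ik}),\qquad
\eta_k(\theta,\theta')=\sum_{\substack{x\in\Z\\ \theta N<x<\theta'N}}\frac1{(x-\theta N)^k}.
\]
Let $\langle u\rangle\in(0,1]$ be congruent to $u$ modulo $1$. Let $\zeta(k,u)$ be the Hurwitz zeta-function, with the convention $\zeta(1,u)=-\Gamma'(u)/\Gamma(u)$. Put
\[
A(N)=\sum_{\epsilon,i,k}\Big(r^5_{ik}\,\zeta(k,\langle-\theta_iN\rangle)-\sum_{i<j\le5}\frac{r^j_{ik}\,\one_\Z(\theta_jN)}{(\theta_j-\theta_i)^kN^k}\Big).
\]
Finally, let $\mathcal L$ be the $\C$-algebra generated by $a^{-s}$ $(a\in\Q_{>0})$ and all Dirichlet $L$-functions $L(bs+k,\chi)$ $(b\in\N,\ k\in\Z)$.

\begin{theorem}\label{G2}
For large $\Re s$,
\begin{equation}\label{explicit}
Z(s)=\sum_{N\ge1}\Big(A(N)+\sum_{(\theta,\theta')\in\Pi}\sum_{k\ge1}\Omega_k(\theta,\theta')\,\eta_k(\theta,\theta')\Big)N^{-s}.
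\end{equation}
The function $Z$ belongs to $\mathcal L$ if and only if all the Laurent polynomials $\Omega_k(\theta,\theta')$ vanish. In that case $Z(s)=\sum A(N)N^{-s}$ is a linear combination of $a^{-s}\zeta(s+k)$ and $a^{-s}L(s+k,\chi_3)$, where $a\mid6$ and $\chi_3$ is the non-trivial character modulo $3$.
\end{theorem}

\begin{proof}
Truncate the sum over $x$ symmetrically about $\theta_3N$, and insert the partial fractions. The reflection exchanges the terms with $x$ to the right of their pole and those with $x$ to the left. So we keep the former and drop the factor $\frac12$. Summation by parts over $j$ then gives \eqref{explicit}. For $k=1$ the logarithms of the cut-off cancel, because convergence gives $\sum_ir^5_{i1}=0$. The function $A(N)$ is a Laurent polynomial with coefficients of period $6$. This proves sufficiency and the last assertion.

Conversely, let $Z\in\mathcal L$. By Theorem \ref{main}, $Z$ equals the part of degree one of its expression in $\mathcal L$. So its coefficients on $\N$ form a Laurent polynomial in $N$ with periodic coefficients. Put $\delta=\theta'-\theta$. If $N\equiv\rho\pmod 6$, then
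\[
\eta_k(\theta,\theta')=\delta^{-k}\sum_{y\in\Q,\ 0<y<N}\one_\Z(\delta y+\theta\rho)\,y^{-k}.
\]
Fix $k$, and let $\omega(\theta,\theta')$ be the coefficient of a fixed power of $N$ in $\Omega_k(\theta,\theta')$. Lemma \ref{zeros} with $e=1$, applied on each residue class, gives
\[
\sum_{(\theta,\theta')\in\Pi}\omega(\theta,\theta')\,\delta^{-k}\,\one_\Z(\delta y+\theta\rho)=0\qquad(y\in\Q,\ \rho\in\Z).
\]
Suppose that some $\omega\ne0$, and let $\delta_0$ be the least corresponding $\delta$. Multiply by $e^{-2\pi i\delta_0y}$ and sum over a common period. The terms with $\delta>\delta_0$ disappear. We are left with $\sum_\theta\omega(\theta,\theta+\delta_0)e^{2\pi i\theta\rho}=0$ for all $\rho$. These $\theta$ are distinct modulo $1$, so this is impossible.
\end{proof}

Now fix $\epsilon$ and positive integers $k_i$ $(i\ne\epsilon)$, and put $R=\prod_{i\ne\epsilon}\ell_i^{-k_i}$. The six functions
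\[
Z_j(s)=\sum_{N\ge1}N^{-s}\sum_{\theta_jN<x<\theta_{j+1}N}R\qquad(0\le j\le5)
\]
are, up to sign, zeta-functions of $G_2$-type with permuted arguments. Their sum $S$ is the Weyl-symmetric sum of \cite{KMT4,KMT5}. For $S$ all the $R_j$ coincide, so Theorem \ref{G2} evaluates it. The case with $\epsilon=2$ and even $k_i$ is \cite[Theorem 5.1]{KMT4}. The converse holds for every choice of exponents.

\begin{cor}
A linear combination $\sum_jc_jZ_j$ belongs to $\mathcal L$ if and only if it is a constant multiple of the function $S$.
\end{cor}

\begin{proof}
Let a tilde denote the reflection. Then $R_j=c_jR+c_{5-j}\widetilde R$. The jumps $D_j=R_{j-1}-R_j$ lie in the span $\mathcal V$ of $R$ and $\widetilde R$, and $D_{6-j}=-\widetilde D_j$. Write $[i,j]=(r_{ik}^{j-1}-r_{ik}^j)_k$ for the principal part of $D_j$ at $\theta_iN$.

An element of $\mathcal V$ which is regular at $\theta_1N$ and $\theta_2N$ is zero. Otherwise $R$ and $\widetilde R$ would have poles of equal order at these two points, hence at all five. Then $\widetilde R=\pm R$, whereas $R$ has a pole at $\theta_1N$.

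Assume that the combination lies in $\mathcal L$. If $\epsilon=1$, Theorem \ref{G2} gives $[i,j]=0$ for all $i<j$, so $D_3=D_4=D_5=0$. If $\epsilon=2$, it gives
\begin{gather*}
[1,3]=[2,3]=[1,5]=[3,4]=[3,5]=0,\\
[1,4]+[2,5]=0,\qquad[1,2]+[2,4]+[4,5]=0.
\end{gather*}
Hence $D_3=0$. The elements of $\mathcal V$ regular at $\theta_3N$ form a space of dimension at most one, which contains $D_2,D_4,D_5$. If $D_5\ne0$, then $[1,5]=0$ implies $[1,4]=0$, so $[2,5]=0$, which is impossible. Thus $D_5=0$ and $[1,4]=0$. If $D_4\ne0$, then $[1,2]=0$, so $[2,4]=0$, which is again impossible.

In both cases all jumps vanish. Therefore each $R_j$ equals $\frac12(R_0+R_5)=\frac12(c_0+c_5)(R+\widetilde R)$, and the combination is $\frac12(c_0+c_5)S$.
\end{proof}

\begin{example}
Take $\epsilon=2$, all $k_i=2$ and $Z=S/2$. Then
\[
(N^8r^j_{i2})_i=(\tfrac1{324},\tfrac14,\tfrac{64}{81},\tfrac14,\tfrac1{324}),\qquad
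(N^9r^j_{i1})_i=(\tfrac5{324},\tfrac54,0,-\tfrac54,-\tfrac5{324}),
\]
and Theorem \ref{G2} gives
\[
Z(s)=\frac{466-2^{-s}}{162}\zeta(2)\zeta(s+8)-\frac5{1458}\Big(2^{-s}+\frac{5519}4\Big)\zeta(s+10),
\]
in agreement with \cite[Example 5.2]{KMT4}.

Non-zero jumps can also cancel inside the $\Omega_k$, even between the two root lengths. For instance, cutting the range $0<y<N/2$ at $N/3$ gives
\begin{multline*}
\zeta_2(0,k,0,s,0,0;G_2)-\zeta_2(0,k,0,0,s,0;G_2)\\
-\zeta_2(0,0,k,0,0,s;G_2)=3^{-s}\zeta(s+k).
\end{multline*}
Thus Theorem \ref{G2} also accounts for relations which are not of the Weyl-symmetric form.
\end{example}

\end{document}
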